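\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\title{Sharp upper bounds for the second Aharonov--Bohm eigenvalue of planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} Colbois, Provenzano and Savo asked which planar domain of given area maximizes the second Neumann or Steklov eigenvalue of the Aharonov--Bohm Laplacian. We prove upper bounds that hold for domains of any topology and for any number of poles of total flux $\nu\le\frac12$. In this class they are the exact suprema, for every $\nu$ in the Steklov case and for $\nu\le\frac14$ in the Neumann case, and they are not attained. For a single pole they are sharp to first order as $\nu\to0$, and they determine the Neumann supremum within five percent at every flux. We also show that, in contrast with the theorem of Bucur and Henrot, two disjoint disks are never optimal.

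\section{Introduction}

Among planar domains of given area, the disk has the largest second Neumann eigenvalue, by Szeg\H o and Weinberger \cite{Sz,We}, and the largest second Steklov eigenvalue, by Brock \cite{Br}. The third Neumann eigenvalue is largest for two equal disks. The corresponding bound is due to Girouard, Nadirashvili and Polterovich \cite{GNP} for simply connected domains, and to Bucur and Henrot \cite{BH} in general.

An Aharonov--Bohm pole of non-integer flux makes the first eigenvalue positive. Colbois, Provenzano and Savo \cite{CPS} showed that, for both boundary conditions, this eigenvalue is largest on the disk centered at the pole. They noticed that the centered disk does badly for the second eigenvalue, and that a union of two disks, one of which carries the pole, does better. Their Open problem~1 asks for the maximizer, if there is one. Later work on surfaces \cite{PS,MPS} concerns the lowest magnetic eigenvalue and its non-magnetic applications.

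This paper treats the second eigenvalue. If the flux may be shared among several poles, the supremum turns out to be explicit (for flux at most $\frac14$ in the Neumann case). It is approached by one disk, with the flux spread along the boundary, where it acts as a Robin condition. For exactly one pole, which is the setting of \cite{CPS}, our answer is partial. We find the first-order behavior of the supremum, enclose it between explicit bounds, and exclude both one disk and two disks. We do not find its exact value.

\section{Notation and statement of results}

A \emph{domain} is a bounded open set $\Omega\subset\R^2=\mathbb C$ with smooth boundary. It may have holes and several components. Its outer unit normal is $N$. Put $\nabla^\perp=(-\bd_2,\bd_1)$ and $A_p=\nabla^\perp\log|x-p|$. An \emph{Aharonov--Bohm potential of total flux $\nu$} is a finite sum
$$
A=\sum_j\nu_jA_{p_j},\qquad \nu_j>0,\qquad\sum_j\nu_j=\nu,
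$$
with distinct poles $p_j\notin\bd\Omega$. We always assume $0<\nu\le\frac12$. For one pole this covers all non-integer fluxes, by gauge invariance and complex conjugation.

Let $\nabla^Au=\nabla u-iAu$, and let $H^1_A(\Omega)$ be the space of $u\in L^2(\Omega)$ with $\nabla^Au\in L^2$ away from the poles. By Hardy's inequality it consists of the $u\in H^1(\Omega)$ with $u/|x-p_j|\in L^2$ for all $j$, and functions vanishing near the poles are dense in it; see \cite[Appendix A]{CPS}. We write $\lambda_1\le\lambda_2\le\cdots$ and $\sigma_1\le\sigma_2\le\cdots$ for the eigenvalues of the form $\int_\Omega|\nabla^Au|^2$ relative to
$$
\mathfrak m(u)=\int_\Omega|u|^2\quad\text{(Neumann)},\qquad
\mathfrak m(u)=\int_{\bd\Omega}|u|^2\quad\text{(Steklov)}.
$$

For $m>0$ let $j_m$ and $z_m$ be the first positive zeros of the Bessel function $J_m$ and of $J_m'$. Define
$$
X_m(a)=\frac{\sqrt a\,J_m'(\sqrt a)}{J_m(\sqrt a)}\quad(0<a<j_m^2),\qquad X_m(0)=m,
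$$
\begin{equation}\label{astar}
a^*(\nu)=\max\{a+b:\ 0\le a<j_1^2,\ 0\le b<j_\nu^2,\ X_1(a)+X_\nu(b)\ge0\}.
\end{equation}
Let $R_\nu$ be the first positive root of $RJ_1'(R)+\nu J_1(R)=0$. Thus $R_\nu^2$ is the second eigenvalue of the Laplacian on the unit disk with the Robin condition $\bd_Nu+\nu u=0$.

\begin{thm}\label{neumann}
For every domain $\Omega$ and every Aharonov--Bohm potential $A$ of total flux $\nu$,
$$
|\Omega|\,\lambda_2(\Omega,A)<\pi a^*(\nu).
$$
If $\nu\le\frac14$, then $a^*(\nu)=R_\nu^2$ and $\sup_{\Omega,A}|\Omega|\,\lambda_2(\Omega,A)=\pi R_\nu^2$.
\end{thm}

\begin{thm}\label{steklov}
For every domain $\Omega$ and every Aharonov--Bohm potential $A$ of total flux $\nu$,
$$
|\Omega|\,\sigma_2(\Omega,A)^2<\pi(1+\nu)^2,
$$
and the right-hand side is the supremum over $\Omega$ and $A$.
\end{thm}

Now let $\Lambda(\nu)$ and $\Sigma(\nu)$ be the suprema of $|\Omega|\lambda_2$ and $|\Omega|\sigma_2^2$ over all domains, when $A$ has a single pole. The best values for a centered disk together with a second, disjoint disk are $\pi(z_1^2+z_\nu^2)$ and $\pi(1+\nu^2)$.

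\begin{thm}\label{single}
For a single pole the following statements hold.
\begin{enumerate}[i)]
\item As $\nu\to0$,
$$
\Lambda(\nu)=\pi z_1^2+\frac{2\pi z_1^2}{z_1^2-1}\,\nu+o(\nu),\qquad \Sigma(\nu)=\pi+2\pi\nu+o(\nu).
$$
\item For every $\nu\in(0,\frac12]$,
$$
1<\frac{\Lambda(\nu)}{\pi(z_1^2+z_\nu^2)}<1.05,\qquad \pi(1+\nu^2)<\Sigma(\nu)\le\pi(1+\nu)^2 .
$$
\item For either problem, no disk is a maximizer, wherever the pole lies. Every component of a maximizer must contain or surround the pole.
\end{enumerate}
\end{thm}

Our test functions have one movable vortex, whose circulation is opposite to that induced by the poles. Their modulus is a function of a difference of Green functions. Level sets of Green functions were used for Aharonov--Bohm eigenvalues in \cite{PS}. Green functions with two poles appear in \cite{MPS}, and in the work of Wang and Wang \cite{WW} on the third Robin eigenvalue of simply connected surfaces; see also \cite{LLZ} for the Neumann case. The area comparison in Lemma~\ref{mass} goes back to Szeg\H o and Bandle \cite{Sz,Ba}. Two features are specific to our setting. The hydrodynamic Green function of Lin \cite{Lin} takes care of the holes. Also, the two sides of the zero level carry different fluxes, so we use two Robin profiles, balanced by \eqref{astar}.

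\medskip
{\bf Open problem.} Find the supremum in Theorem \ref{neumann} for all $\nu\in(\frac14,\frac12]$, and decide whether $\Lambda(\nu)$ and $\Sigma(\nu)$ are attained.
\medskip

Section \ref{test} constructs the test functions and Section \ref{upper} derives the upper bounds. Section \ref{sharp} proves sharpness, and Section \ref{two} deals with two disks. The facts we need about Bessel functions are in Appendix \ref{bessel}.

\section{Test functions with a movable vortex}\label{test}

Let $K_0$ be the unbounded component of $\R^2\setminus\Omega$, and $K_1,\dots,K_h$ the bounded ones. For $i\ge1$ let $\omega_i$ be continuous on $\R^2$, harmonic in $\Omega$ and equal to $\delta_{ik}$ on $K_k$. The matrix $C_{ik}=\int_\Omega\nabla\omega_i\cdot\nabla\omega_k$ is positive definite.

For $y\in\Omega$ let $g_y$ be the Dirichlet Green function, $-\Delta g_y=2\pi\delta_y$, extended by zero. Here $\Delta=\bd_1^2+\bd_2^2$. For $y\notin\Omega$ put $g_y=0$. Define
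$$
G_y=g_y+2\pi\sum_{i,k=1}^h(C^{-1})_{ik}\,\omega_i(y)\,\omega_k,\qquad y\in\R^2 .
$$
This function vanishes on $K_0$ and is constant on each $K_i$. For $y\in\Omega$ we have $\int_{\bd K_i}\bd_Ng_y=-2\pi\omega_i(y)$. It follows that, for every $y$, the measure $-\Delta G_y$ on $\R^2$ satisfies
\begin{equation}\label{charge}
-\Delta G_y=2\pi\delta_y\ \text{ in }\Omega,\qquad(-\Delta G_y)(K_i)=2\pi\delta_y(K_i)\quad(i\ge1).
\end{equation}
Hence $G_y+\log|x-y|$ is harmonic in $\Omega$ and has no flux through any Jordan curve in $\Omega$. So there is a real function $\chi_y$, with mean zero on each component of $\Omega$, such that
$$
\nabla\chi_y=\nabla^\perp G_y+A_y .
$$

The maps $y\mapsto G_y$ and $y\mapsto\chi_y$ are continuous from $\R^2$ to $W^{1,3/2}(\Omega)$, and they tend to zero as $|y|\to\infty$. Only the continuity of $g_y$ needs an argument. For a smooth vector field $Y$ with compact support in $\Omega$,
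$$
\int_\Omega\nabla g_y\cdot Y=2\pi w(y),
$$
where $w\in W^{1,3}_0(\Omega)$ solves $\Delta w=\operatorname{div}Y$ and is extended by zero. The $W^{1,3}$ estimate and Morrey's inequality give $\|w\|_{C^{1/3}(\R^2)}\le C\|Y\|_{L^3}$, and continuity follows by duality.

Fix a bounded, positive Lipschitz function $F\in H^1(\R)$ with $F(0)=1$. Set
$$
\Psi_y=G_y-\sum_j\nu_jG_{p_j},\qquad
u_y=F(\Psi_y)\,\frac{x-y}{|x-y|}\,\exp\Big(-i\chi_y+i\sum_j\nu_j\chi_{p_j}\Big).
$$
For $y=\infty$ we use the same formulas with $G_\infty=\chi_\infty=0$, and without the factor $(x-y)/|x-y|$.

\begin{lemma}\label{energy}
For every $y\in\R^2\cup\{\infty\}$ we have $u_y\in H^1_A(\Omega)$ and
$$
\int_\Omega|\nabla^Au_y|^2\le2\pi\int_0^\infty(F'^2+F^2)+2\pi\nu\int_{-\infty}^0(F'^2+F^2).
$$
Given $v$ in $L^2(\Omega)$, or in $L^2(\bd\Omega)$, some $u_y$ is orthogonal to $v$ in that space.
\end{lemma}

\begin{proof}
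Write $\Psi=\Psi_y$. For almost every $t>0$, the set $\{\Psi>t\}\subset\R^2$ is bounded and its boundary is a finite union of smooth curves in $\Omega$. The number $\phi(t)=\int_{\{\Psi=t\}}|\nabla\Psi|$ is the mass of $-\Delta\Psi$ on this set. By \eqref{charge} it equals the mass of $2\pi(\delta_y-\sum\nu_j\delta_{p_j})$ on the set. Arguing in the same way with $\{\Psi<t\}$ for $t<0$, we get, for almost every $t$,
\begin{equation}\label{flux}
\phi(t)\le2\pi\quad(t>0),\qquad\phi(t)\le2\pi\nu\quad(t<0).
\end{equation}
The gradient of the phase of $u_y$ is $A-\nabla^\perp\Psi$, so
$$
|\nabla^Au_y|^2=(F'^2+F^2)(\Psi)\,|\nabla\Psi|^2 .
$$
The coarea formula gives the energy bound. The point $y$ is a removable singularity for $H^1$, hence $u_y\in H^1_A(\Omega)$.

By the continuity noted above, the trace theorem and dominated convergence, the complex number $\langle u_y,v\rangle$ depends continuously on $y\in\R^2$. Moreover
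$$
\langle u_y,v\rangle=-\frac y{|y|}\langle u_\infty,v\rangle+o(1),\qquad|y|\to\infty .
$$
If $\langle u_\infty,v\rangle\ne0$, this map has winding number one on large circles, and therefore has a zero.
\end{proof}

\begin{lemma}\label{mass}
Let either $m=1$ and $\Omega'=\Omega\cap\{\Psi_y>0\}$, or $m=\nu$ and $\Omega'=\Omega\cap\{\Psi_y<0\}$. Let $f\ge0$ be absolutely continuous on $[0,1]$, increasing on $[0,r_0]$ and decreasing on $[r_0,1]$, where $0<r_0\le1$. Assume that $f(1)=1$ and $\theta:=2\int_0^1f^2r\,dr\le1$. Then
$$
\int_{\Omega'}f\big(e^{-|\Psi_y|/m}\big)^2\ge\theta\,|\Omega'|.
$$
\end{lemma}

\begin{proof}
Let $\mu(r)$ be the area of $\Omega'\cap\{e^{-|\Psi_y|/m}<r\}$, and let $\Gamma_r$ be the corresponding level curve in $\Omega'$. For almost every $r$, the curve $\Gamma_r$ is the whole boundary of a planar set of area at least $\mu(r)$. The coarea formula, the Cauchy--Schwarz inequality, \eqref{flux} and the isoperimetric inequality give
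$$
\mu'(r)\ge\frac mr\int_{\Gamma_r}\frac1{|\nabla\Psi_y|}\ge\frac mr\cdot\frac{|\Gamma_r|^2}{2\pi m}\ge\frac{2\mu(r)}r .
$$
Since $\mu$ is non-decreasing, $w(r)=\mu(r)/r^2$ is non-decreasing too. Now $1-\theta\ge0$, and $(f^2)'$ changes sign only at $r_0$. Hence
\begin{align*}
\int_0^1(f^2-\theta)\,d\mu&=(1-\theta)w(1)-\int_0^1(f^2)'r^2w\,dr\\
&\ge w(r_0)\Big(1-\theta-\int_0^1(f^2)'r^2\,dr\Big)=0.\qedhere
\end{align*}
\end{proof}

\section{Application to the second eigenvalue}\label{upper}

\subsection{The Neumann problem}

We prove the inequality of Theorem \ref{neumann}, using the profiles $f_{m,a}$ and their means $\theta_m(a)$ from Appendix \ref{bessel}. Let $(a,b)$ realize the maximum in \eqref{astar}, put $\theta=\theta_1(a)$, and choose
$$
F(t)=f_{1,a}(e^{-t})\quad(t\ge0),\qquad F(t)=f_{\nu,b}(e^{t/\nu})\quad(t\le0).
$$
Take $u=u_y$ orthogonal in $L^2(\Omega)$ to a first eigenfunction, and write $\Psi=\Psi_y$. Lemma \ref{energy}, \eqref{lommel} and Lemma \ref{optimal}\,i) give
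$$
\int_\Omega|\nabla^Au|^2\le2\pi\big(X_1(a)+X_\nu(b)\big)+\pi\big(a\theta_1(a)+b\theta_\nu(b)\big)=\pi\theta\,a^*(\nu).
$$
Since $\theta\le\theta_\nu(b)<1$, Lemma \ref{mass} applies on both sides of the zero level and gives
$$
\int_\Omega|u|^2\ge\theta|\Omega|+(1-\theta)\,|\Omega\cap\{\Psi=0\}|.
$$
Thus $|\Omega|\lambda_2\le\pi a^*(\nu)$.

Suppose that equality holds. Then $u$ is an eigenfunction and $\Omega\cap\{\Psi=0\}$ has measure zero. As $\Psi=0$ on $\bd K_0$, unique continuation provides a point of $\bd K_0$ where $\bd_N\Psi\neq0$. At that point the boundary condition $\bd_N|u|=0$ forces one of the numbers
$$
F'(0+)=-X_1(a),\qquad F'(0-)=X_\nu(b)/\nu
$$
to vanish. Then both vanish, so $a=z_1^2$ and $b=z_\nu^2$. The relation $\theta_1(a)=\theta_\nu(b)$ becomes $\nu z_1=z_\nu$, which contradicts \eqref{watson}.\qed

\subsection{The Steklov problem}

We prove the inequality of Theorem \ref{steklov}. Choose $F(t)=e^{-|t|}$, and take $u=u_y$ orthogonal in $L^2(\bd\Omega)$ to a first eigenfunction. Its energy is at most $2\pi(1+\nu)$. Moreover $|u|=1$ on $\bd K_0$, and $|u|>0$ on the rest of $\bd\Omega$. Hence
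$$
2\sqrt{\pi|\Omega|}\,\sigma_2\le|\bd K_0|\,\sigma_2\le2\pi(1+\nu).
$$
If equality holds throughout, then $\Omega$ is a disk and $u$ is an eigenfunction. So $|\bd_N\Psi_y|=\bd_N|u|=\sigma_2$ on the boundary circle. Then $\bd_N\Psi_y$ has constant sign, and $|\int_{\bd\Omega}\bd_N\Psi_y|=2\pi(1+\nu)$. But by \eqref{charge} this quantity is at most $2\pi$.\qed

\section{Sharpness of the bounds}\label{sharp}

Put $P=\sum\nu_j\log|x-p_j|$ and $Z=\nabla P-iA$. Dots denote the bilinear product. Away from the poles $Z\cdot Z=0$ and $\operatorname{div}Z=0$; this is the factorization used by Aharonov and Casher \cite{AC}. So, for $\varphi\in C^\infty(\R^2)$,
$$
\nabla^A(e^P\varphi)=e^P(\nabla\varphi+Z\varphi),\qquad
\nabla^A\cdot\nabla^A(e^P\varphi)=e^P(\Delta\varphi+2Z\cdot\nabla\varphi),
$$
and both expressions belong to $L^2(\Omega)$. Green's formula holds against functions that vanish near the poles, and by density against all of $H^1_A(\Omega)$. Let $u$ be a Neumann eigenfunction with eigenvalue $\lambda$ (and put $\sigma=0$), or a Steklov eigenfunction with eigenvalue $\sigma$ (and put $\lambda=0$). We obtain
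\begin{equation}\label{weak}
\int_\Omega e^P\bar u\,(\Delta\varphi+\lambda\varphi+2Z\cdot\nabla\varphi)
=\int_{\bd\Omega}e^P\bar u\,\big(\bd_N\varphi+(Z\cdot N-\sigma)\varphi\big).
\end{equation}

We shall pass to the limit in \eqref{weak} with the following compactness. Consider eigenfunctions with $\mathfrak m(u)=1$ and bounded eigenvalues, on a disk or on ellipses converging to it. By the diamagnetic inequality $|u|$ is bounded in $H^1$, and so in every $L^q$ with $q<\infty$. The fields $A$ and $Z$ are bounded in $L^s$ for each $s<2$, uniformly in the poles. Hence $u$ is bounded in $W^{1,s}$ for each $s<2$. After a linear pull-back to the disk, a subsequence converges in $L^4$ and its traces converge in $L^2$.

\subsection{Spreading the flux along the boundary}

We complete the proofs of Theorems \ref{neumann} and \ref{steklov}. On the unit disk $D$, take $n$ equally spaced poles of flux $\nu/n$ on the circle of radius $r_n=1-n^{-1/2}$. In complex notation,
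$$
P=\frac\nu n\log|x^n-r_n^n|,\qquad\text{and }r_n^n\to0 .
$$
As $n\to\infty$, we have $e^P\to1$ pointwise and boundedly, and $Z\cdot N\to\nu$ uniformly on $\bd D$. Also $Z\to0$ locally uniformly in $D$, and hence in $L^{4/3}(D)$.

The first two eigenvalues are bounded by Section \ref{upper}. Along a subsequence they converge, and the eigenfunctions converge to two $\mathfrak m$-orthonormal functions. Each limit satisfies
\begin{equation}\label{limit}
\int_D\bar u\,(\Delta\varphi+\lambda\varphi)=\int_{\bd D}\bar u\,\big(\bd_N\varphi+(\nu-\sigma)\varphi\big).
\end{equation}

In the Neumann case, let $\varphi$ run through the eigenfunctions of the Robin problem $\bd_N\varphi+\nu\varphi=0$. By their completeness, each limit is a Robin eigenfunction with eigenvalue $\lambda$. Therefore $\liminf\lambda_2\ge R_\nu^2$. For $\nu\le\frac14$ this is $a^*(\nu)$, by Lemma \ref{optimal}\,ii).

In the Steklov case, let $\varphi$ run through the harmonic polynomials. Each limit is then a Steklov eigenfunction of $D$ without potential, with eigenvalue $\sigma-\nu$. Therefore $\liminf\sigma_2\ge1+\nu$.\qed

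\subsection{One pole with small flux}

Let $D$ be the disk of radius $R$ centered at the origin. Put $(R,\kappa)=(z_1,z_1^2)$ in the Neumann case and $(R,\kappa)=(1,2)$ in the Steklov case. Without potential the second eigenvalue of $D$ is $1$. In polar coordinates $(r,t)$ its eigenfunctions are
\begin{equation}\label{dipole}
\varphi=g(r)(\alpha\cos t+\beta\sin t),\qquad\alpha,\beta\in\mathbb C,
\end{equation}
with $g(r)=J_1(r)/J_1(R)$ or $g(r)=r$. They are smooth on the whole plane.

Let $D^\delta=(I+\delta T)D$, where $T=\operatorname{diag}(\gamma_0+\gamma_2,\gamma_0-\gamma_2)$. The normal velocity of the boundary is $R(\gamma_0+\gamma_2\cos2t)$. So the derivative at $\delta=0$ of $\int_{D^\delta}|\nabla\varphi|^2-\mathfrak m_{D^\delta}(\varphi)$ is the Hadamard form
\begin{equation}\label{hadamard}
\begin{split}
\mathcal H(\varphi)&=\int_0^{2\pi}(\gamma_0+\gamma_2\cos2t)\big(|\bd_t\varphi|^2-\kappa|\varphi|^2\big)(R,t)\,dt\\
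&=-\pi\gamma_0(\kappa-1)(|\alpha|^2+|\beta|^2)-\frac\pi2\gamma_2(\kappa+1)(|\alpha|^2-|\beta|^2).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{single}\,i)]
The upper bounds follow from Theorems \ref{neumann} and \ref{steklov} and Lemma \ref{optimal}\,ii).

For the lower bounds choose $\gamma_0=1/(\kappa-1)$ and $\gamma_2=2/(\kappa+1)$, so that $\mathcal H=-2\pi|\alpha|^2$. Take the ellipse $D^\nu$ and a pole of flux $\nu$ at $p=(\rho,0)$, with $0<\rho<R$ fixed. Let $e_\nu$ be its second eigenvalue. Let $\nu\to0$ in \eqref{weak}. The argument following \eqref{limit}, now with Robin parameter zero, gives $\liminf e_\nu\ge1$. The upper bounds give $\limsup e_\nu\le1$. So $e_\nu\to1$, and along subsequences the normalized second eigenfunction converges to a function $\varphi$ as in \eqref{dipole}, with $\mathfrak m(\varphi)=1$.

Insert this $\varphi$ in \eqref{weak}, divide by $\nu$, and take the real part of the limit. The boundary residual, which is $\bd_N\varphi$ or $\bd_N\varphi-\varphi$, is $O(\nu)$ on $\bd D^\nu$. By Green's formula it contributes $\mathcal H(\varphi)$. With $Z_p=\nabla\log|x-p|-iA_p$ we find
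\begin{align*}
\lim\frac{e_\nu-1}\nu
&=\mathcal H(\varphi)+\operatorname{Re}\Big(\int_{\bd D}(Z_p\cdot N)|\varphi|^2-2\int_D\bar\varphi\,Z_p\cdot\nabla\varphi\Big)\\
&=\mathcal H(\varphi)+2\pi|\varphi(p)|^2-2\int_DA_p\cdot\operatorname{Im}(\bar\varphi\nabla\varphi)\\
&=2\pi\big(g(\rho)^2-1\big)|\alpha|^2-4\pi\operatorname{Im}(\bar\alpha\beta)\int_\rho^R\frac{g^2}r\,dr .
\end{align*}
The last line tends to zero as $\rho\to R$, uniformly over normalized $\varphi$. Since
$$
|D^\nu|=\pi R^2\Big(1+\frac{2\nu}{\kappa-1}\Big)+O(\nu^2),
$$
the lower bounds follow.
\end{proof}

\section{Two disks are never optimal}\label{two}

The idea is to glue the disks along a chord of length $2w$. This costs $O(w^3)$. It raises by at least a multiple of $w^2$ every eigenfunction whose values or tangential derivatives fail to match across the chord. The remaining eigenfunctions can all be raised by a small deformation of the disks.

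\begin{proof}[Proof of Theorem \ref{single}\,ii)]
The upper bounds follow from Theorems \ref{neumann} and \ref{steklov} and Lemma \ref{optimal}\,iii). We prove the strict lower bounds.

\emph{The limiting eigenspace.} Let $D_1$ have radius $r_1$ and be centered at the pole $0$. Let $D_2$ have radius $r_2$ and carry no potential. Here $(r_1,r_2)=(z_\nu,z_1)$ in the Neumann case, and $(r_1,r_2)=(\nu,1)$ in the Steklov case.

Let $W\subset H^1_A(D_1)\oplus H^1(D_2)$ be the hyperplane of pairs whose second component is $\mathfrak m$-orthogonal to the constants. Write $\|\cdot\|$ for its norm. Let $Q_0$ be the energy minus $\mathfrak m$, summed over the two disks. The spectra of disks (see \cite[Appendix B]{CPS}) show that $Q_0\ge0$ on $W$. Its kernel $E$ consists of the pairs $\varphi=(\varphi_1,\varphi_2)$ with $\varphi_2$ as in \eqref{dipole} and
$$
\varphi_1=e^{i\nu t}f(r)(\alpha'\cos\nu t+\beta'\sin\nu t).
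$$
Here $f$ is the multiple of $J_\nu(r)$, or of $r^\nu$, with $f(r_1)=1$. If $\nu<\frac12$ then $\beta'=-i\alpha'$, while for $\nu=\frac12$ both coefficients are free. For $U=\varphi+v\in W$, with $\varphi\in E$ and $v\perp E$, compactness gives $Q_0(U)\ge c\|v\|^2$.

We shall join the rightmost point of $D_1$ to the leftmost point of $D_2$, and we call these points the tips. At the tips, the jumps of the value and of the vertical derivative between $e^{-i\nu t}\varphi_1$ and $\varphi_2$ are
$$
\ell_0=\alpha'+\alpha,\qquad\ell_1=\frac{\nu\beta'}{r_1}-\frac\beta{r_2}.
$$
Put $L(\varphi)=|\ell_0|^2+|\ell_1|^2$ in the Neumann case, and $L(\varphi)=|\ell_0|^2+|\ell_1|^2+|\alpha|^2$ in the Steklov case.

\emph{The deformation.} Deform $D_2$ into the ellipse $D_2^\delta$ with $\gamma_0=0$. Translate $D_1$ horizontally by $\gamma_1\delta$, keeping the pole fixed, by means of diffeomorphisms equal to the identity near the pole. The pulled-back form is $Q_0+\delta Q_1+O(\delta^2)$. The form $Q_1$ is bounded, and on $E$ it is the sum of the two Hadamard forms.

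In the Neumann case the Hadamard form of $D_1$ is
$$
\gamma_1\int_{\bd D_1}\cos t\,\big(|\nabla^A\varphi_1|^2-|\varphi_1|^2\big).
$$
For $\nu=\frac12$ this is a non-zero multiple of $\gamma_1(|\alpha'|^2-|\beta'|^2)$. For $\nu<\frac12$ both expressions vanish. Let $\tau=\nu r_2/r_1$; then $\tau<1$ by \eqref{watson}. In view of \eqref{hadamard} we can choose $\gamma_1,\gamma_2$ so that
$$
Q_1(\varphi)=|\alpha|^2-|\beta|^2-\tau(|\alpha'|^2-|\beta'|^2).
$$
On $\{L=0\}$ this equals $(1-\tau)(|\alpha'|^2+\tau|\beta'|^2)$.

In the Steklov case take $\gamma_1=0$, and choose $\gamma_2$ so that $Q_1(\varphi)=|\beta|^2-|\alpha|^2$. On $\{L=0\}$ we have $\alpha=\alpha'=0$ and $\beta=\beta'$.

In both cases $Q_1$ is positive on the non-zero elements of $\{L=0\}$. By compactness of the unit sphere of $E$,
\begin{equation}\label{finsler}
L+\eta Q_1\ \text{ is positive definite on $E$ for all small }\eta>0 .
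\end{equation}

\emph{The gluing.} Let $w>0$ be small and $\delta=\varepsilon w^2$, with $0<\varepsilon\le1$. The constants $c,C$ below are independent of $w$ and $\varepsilon$. At the tip of each deformed disk, remove the cap cut off by a vertical chord of length $2w$. Translate the second piece so that the chords coincide, and let $\Omega_w$ be the interior of the union. It is a simply connected Lipschitz set, and
$$
|\Omega_w|=\pi(r_1^2+r_2^2)+O(w^3).
$$

The caps have height $O(w^2)$ and slope $O(w)$. So a horizontal compression maps each deformed disk onto its truncation, with differential $I+O(w)$. It can be taken to be the identity outside a $Cw$-neighborhood of the tip, and on the part of the boundary that is not removed.

Given $u\in H^1_A(\Omega_w)$, multiply it by $e^{-i\nu t}$ on the second piece, which removes the potential there. Then pull it back to a pair $U$ on $D_1$ and $D_2$. We impose the single linear condition $U\in W$ and write $U=\varphi+v$. Since $\varphi$ is smooth near the tips, the compressions change the form by at most $Cw(w^2\|\varphi\|^2+\|v\|^2)$. Hence $Q(u)=\int_{\Omega_w}|\nabla^Au|^2-\mathfrak m(u)$ satisfies
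\begin{equation}\label{glue}
Q(u)\ge c\|v\|^2+\varepsilon w^2Q_1(\varphi)-Cw^3\|\varphi\|^2+S .
\end{equation}
Here $S=0$ in the Neumann case. In the Steklov case the chord is not part of $\bd\Omega_w$. We may therefore take $S=\frac12\int_\Gamma|U_2|^2$, where $\Gamma\subset\bd D_2$ is the preimage of the chord.

Parametrize the chord by $s\in I=(-w,w)$. Let $[\,\cdot\,]$ denote the jump across it, with the factor $e^{-i\nu t}$ applied to the first component. Since $[U]=0$,
$$
-[v](s)=[\varphi](s)=\ell_0+\ell_1s+O(w^2)\|\varphi\| .
$$
The trace inequality on the disks, and the trace and Poincar\'e inequalities at scale $w$, give
$$
\int_I|[v]|^2\le C\|v\|^2,\qquad\min_{k\in\mathbb C}\int_I|[v]-k|^2\le Cw\|v\|^2 .
$$
Therefore $w|\ell_0|^2+w^2|\ell_1|^2\le C\|v\|^2+Cw^4\|\varphi\|^2$. In the Steklov case we also have $w|\alpha|^2\le C(S+\|v\|^2+w^3\|\varphi\|^2)$. Inserting these estimates in \eqref{glue}, we get, with new constants,
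$$
Q(u)\ge c\|v\|^2+w^2\big(cL(\varphi)+\varepsilon Q_1(\varphi)\big)-Cw^3\|\varphi\|^2 .
$$

Fix $\varepsilon$ according to \eqref{finsler}. For small $w$ we obtain $Q(u)\ge c'w^2\mathfrak m(u)$, with $c'>0$, on a subspace of codimension one. So the second eigenvalue of $\Omega_w$ is at least $1+c'w^2$. This outweighs the loss of area, which is $O(w^3)$. Rounding the two corners changes the area and the eigenvalue arbitrarily little, and gives a smooth domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}\,iii)]
Let $\Omega$ be a disk. Choose a second eigenfunction without potential whose nodal line, extended if necessary, passes through the pole. On each nodal half-disk the potential is a gradient. We thus get two test functions with disjoint supports, whose Rayleigh quotients equal the non-magnetic eigenvalue. Hence $|\Omega|\lambda_2\le\pi z_1^2$ and $|\Omega|\sigma_2^2\le\pi$, and ii) shows that $\Omega$ is not a maximizer.

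Now let $\omega$ be a component of $\Omega$ that neither contains nor surrounds the pole. Its spectrum is the non-magnetic one and starts at zero. So the second eigenvalue of $\Omega$ is at most the second eigenvalue of $\omega$, and at most the first eigenvalue of $\omega'=\Omega\setminus\omega$. By \cite{We,Br},
$$
|\omega|\lambda_2(\omega)\le\pi z_1^2,\qquad|\omega|\sigma_2(\omega)^2\le\pi .
$$
By \cite[Theorems 1 and 4]{CPS}, whose proofs do not use connectedness,
$$
|\omega'|\lambda_1(\omega',A)\le\pi z_\nu^2,\qquad|\omega'|\sigma_1(\omega',A)^2\le\pi\nu^2 .
$$
(If $\omega'$ is empty, these are not needed.) Adding, we see that $\Omega$ does no better than two disks. By ii) it is not a maximizer.
\end{proof}

\appendix
\section{Bessel profiles}\label{bessel}

We use classical formulas from \cite[Chapters V and XV]{Wa}. If $j_{m,n}$ are the positive zeros of $J_m$, then
\begin{equation}\label{series}
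X_m(a)=m-2\sum_n\frac a{j_{m,n}^2-a}\le m-\frac a{2(m+1)}-\frac{a^2}{8(m+1)^2(m+2)} .
\end{equation}
So $X_m$ is decreasing and concave, and it tends to $-\infty$ at $j_m^2$. We also have $z_1^2=3.3899\ldots$ and
\begin{equation}\label{watson}
z_\nu^2>\nu(\nu+2)\ge5\nu^2>\nu^2z_1^2 .
\end{equation}

Set $f_{m,a}(r)=J_m(\sqrt a\,r)/J_m(\sqrt a)$ and $f_{m,0}(r)=r^m$. Since $rf_{m,a}'/f_{m,a}=X_m(ar^2)$, this function first increases and then possibly decreases, as Lemma \ref{mass} requires. Let $\theta_m(a)=2\int_0^1f_{m,a}^2r\,dr$. Lommel's integral and Bessel's equation give
\begin{equation}\label{lommel}
\begin{gathered}
\theta_m(a)=1-\frac{m^2-X_m(a)^2}a=-2X_m'(a),\qquad\theta_m(0)=\frac1{1+m},\\
\int_0^1\Big(f_{m,a}'^2+\frac{m^2}{r^2}f_{m,a}^2\Big)r\,dr=X_m(a)+\frac a2\,\theta_m(a).
\end{gathered}
\end{equation}
In particular $\theta_m$ is increasing.

\begin{lemma}\label{optimal}
Let $(a,b)$ realize the maximum in \eqref{astar}.
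\begin{enumerate}[i)]
\item $X_1(a)+X_\nu(b)=0$ and $\theta_1(a)\le\theta_\nu(b)<1$. If $b>0$, then $\theta_1(a)=\theta_\nu(b)$.
\item If $\nu\le\frac14$, then $a^*(\nu)=R_\nu^2\le z_1^2+2\nu z_1^2/(z_1^2-1)$.
\item $a^*(\nu)<1.05\,(z_1^2+z_\nu^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The admissible set is compact, and at a maximum the constraint is active. Varying $a$ and $b$ with fixed sum shows that $\theta_1(a)\le\theta_\nu(b)$ if $a>0$, and that $\theta_\nu(b)\le\theta_1(a)$ if $b>0$. Since $\theta_1(0)=\frac12<\theta_\nu(0)$, we must have $a>0$. Now $-\nu\le X_1(a)<1$ gives $\theta_1(a)<1$. Finally, $\theta_\nu(b)$ equals either $\theta_1(a)$ or $1/(1+\nu)$.

ii) Put $c_0=-X_1'(z_1^2)=(z_1^2-1)/(2z_1^2)$, so that $0.3522<c_0<0.353$. By concavity,
\begin{equation}\label{tangent}
X_1(s)\le-c_0(s-z_1^2)\qquad(0\le s<j_1^2).
\end{equation}
Since $X_1(R_\nu^2)=-\nu$, we get $R_\nu^2\le z_1^2+\nu/c_0<4.2$. Hence
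$$
\frac{1-\nu^2}{R_\nu^2}>\frac15\ge\frac\nu{1+\nu},
$$
that is, $\theta_1(R_\nu^2)<\theta_\nu(0)$. The pair $(R_\nu^2,0)$ is admissible, and concavity gives
$$
0=X_1(a)+X_\nu(b)\le-\tfrac12\theta_1(R_\nu^2)\,(a+b-R_\nu^2).
$$
So $a^*(\nu)=R_\nu^2$.

iii) By \eqref{series}, $X_\nu(b)\le\nu-b/3-b^2/45$. Together with \eqref{tangent} this gives
$$
c_0(a+b-z_1^2)\le\nu+0.02\,b-b^2/45\le\nu+0.0045 .
$$
Thus $a^*(\nu)\le z_1^2+2.84\,\nu+0.02$. By \eqref{watson},
$$
1.05\,(z_1^2+z_\nu^2)-a^*(\nu)>0.149-0.74\,\nu+1.05\,\nu^2>0.\qedhere
$$
\end{proof}

\end{document}
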